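\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\tra}{\mathrm{t}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

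\begin{document}

\title{\Large\bf A short proof of the formulas for Segal--Sugawara vectors\\
for classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Molev's formulas for generators of the
Feigin--Frenkel centers in types $A$, $B$, $C$ and $D$. Each generator is
written as an average of the vectors $(T+\xi[-1])^m\,1$ over elements $\xi$ of
the Lie algebra, and its invariance comes down to summing an arithmetic
progression. The argument uses no Brauer algebra, no continuation in the rank
and no previously known Segal--Sugawara vectors.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra of rank $n$ with the Killing form
$\kappa(X,Y)=\tr(\ad X\,\ad Y)$. At the critical level, the elements
$X[r]=Xt^r$ of the affine Kac--Moody algebra $\wh\g$ obey the relations
\begin{equation}\label{comm}
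\big[X[r],Y[s]\big]=[X,Y][r+s]-\frac r2\,\delta_{r,-s}\,\kappa(X,Y).
\end{equation}
This is the level $-h^\vee$ for simple $\g$, and the level $-N$ of \cite{m:ss}
for $\gl_N$. The {\em vacuum module} $V\cong\U\big(t^{-1}\g[t^{-1}]\big)$ is
generated by a vector $1$ subject to $\g[t]\,1=0$. It carries an operator $T$
determined by $T\,1=0$ and $\big[T,X[r]\big]=-rX[r-1]$. The vectors of $V$
killed by $\g[t]$ are the {\em Segal--Sugawara vectors}. They form a $T$-stable
commutative subalgebra $\z(\wh\g)$ of $\U\big(t^{-1}\g[t^{-1}]\big)$, the
{\em Feigin--Frenkel center}; see \cite[Sec.~3.3]{f:lc}. Such vectors
$S_1,\dots,S_n$ are a {\em complete set} if the elements $T^rS_l$ with
$r\geqslant0$ are algebraically independent and generate $\z(\wh\g)$.
The existence of complete sets is due to Feigin and Frenkel \cite{ff:ak}.

Explicit complete sets were found in \cite{cm:ho,ct:qs} for type $A$ and in
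\cite{m:ff} for types $B$, $C$ and $D$; see also the book \cite{m:so}.
Molev \cite[Theorems~2.1 and~2.3]{m:ss} brought them to a uniform shape, as sums
of symmetrized minors or permanents indexed by partitions. His proof starts
from the centrality of the earlier vectors. Outside type $A$, it then reduces
the symmetrizer of the Brauer algebra diagram by diagram, and in type $C$ it
also depends on a continuation in the rank. Molev and Nurcombe \cite{mn:ss} gave
another proof of centrality, valid for orthosymplectic Lie superalgebras, by
working in an extension of the Brauer algebra. A further construction in the
super case is mentioned in \cite{lmz:sp}; we have not compared it with ours.

The work closest to this paper is that of Yakimova \cite{y:sf}. She attached a
Segal--Sugawara vector to any symmetric invariant satisfying a condition on
products of three adjoint operators, and verified the condition in the classical
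types. By \cite[Sec.~2.3]{m:ss}, her vectors there agree with Molev's. Her proof
combines Rybnikov's description of $\z(\wh\g)$ as a centralizer \cite{r:uh},
expansions of commutators of symmetrized elements, and the known formulas in
type $A$.

In this paper we prove both theorems of \cite{m:ss} directly from \eqref{comm}.
Proposition~\ref{prop:av} below is a reformulation of Yakimova's criterion, and
what is new is its proof. It rests on the following observation: for
$L=T+\xi[-1]$,
\[
\Big[L,\big[L,[L,Y[1]]\big]\Big]=\Big(\big((\ad\xi)^3-\ad\xi\big)Y\Big)[-2].
\]
If the right hand side vanishes, then the $m$ terms in the Leibniz expansion of
$\big[L^m,Y[1]\big]$ form an arithmetic progression, so only the first and the
last need to be computed. To obtain Molev's vectors we take for $\xi$ a matrix
of rank one or two, built from commuting or anticommuting variables. Such
variables are a familiar tool for symmetrized determinants and permanents; see
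\cite{iu:ce} and \cite{i:tp}.

The proof of centrality is self-contained. For completeness of the families we
use, as usual, the known description of the commutative algebra of
$\g[t]$-invariants, recalled before Lemma~\ref{lem:compl}.

\section{Segal--Sugawara vectors}

We begin with the part of the argument which applies to any reductive $\g$. Then
we treat type $A$, followed by the orthogonal and symplectic Lie algebras.

\subsection{Averages over the Lie algebra}

Let $\Pc_m$ be the space of polynomial functions of $\xi\in\g$ of degree at most
$m$. An element $Z\in\g$ acts on polynomials as the derivation given on linear
functions by $(Z\alpha)(\xi)=-\alpha([Z,\xi])$. A linear functional $\EE$ on
$\Pc_m$ will also be applied, coefficient by coefficient, to polynomials with
values in a vector space. Throughout, we set
\[
L=T+\xi[-1].
\]

\begin{prop}\label{prop:av}
Let $m\geqslant1$ and let $\EE$ be a $\g$-invariant linear functional on $\Pc_m$
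such that
\begin{equation}\label{cubic}
\EE\big(p(\xi)\,(\ad\xi)^3\big)=\EE\big(p(\xi)\,\ad\xi\big)
\qquad\text{whenever}\quad \deg p\leqslant m-3.
\end{equation}
Then $S=\EE\,(L^m\,1)$ belongs to $\z(\wh\g)$.
\end{prop}

\begin{proof}
Since $\big[Z[0],L\big]=[Z,\xi][-1]$, each $L^k\,1$ is a $\g$-invariant element
of $\Pc_k\otimes V$. The invariance of $\EE$ therefore gives
\begin{equation}\label{zero}
Y[0]\,\EE\,(L^k\,1)=0\qquad\text{for}\quad Y\in\g,\quad k\leqslant m,
\end{equation}
and shows that
\[
\theta:\g^*\to V,\qquad \theta(\alpha)=\EE\big(\alpha(\xi)\,L^{m-1}\,1\big),
\]
is a homomorphism of $\g$-modules. Take a basis $J_a$ of $\g$ and the dual basis
$\alpha_a$ of $\g^*$. The value of the linear function
$\sum_a[J_a,Y]\,\alpha_a$ at $\xi$ is
$-\sum_a\alpha_a\big([\xi,[Y,J_a]]\big)=-\kappa(\xi,Y)$. Hence
\begin{equation}\label{cas}
\EE\big([\xi,Y][0]\,L^{m-1}\,1\big)=\sum_a\,[J_a,Y][0]\,\theta(\alpha_a)
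=-\EE\big(\kappa(\xi,Y)\,L^{m-1}\,1\big).
\end{equation}
(This is the usual Casimir calculation; cf.\ \cite[Lemma~4.2]{lmz:sp}.)

The Lie algebra $[\g,\g][t]$ is generated by its elements $Y[0]$ and $Y[1]$,
while $X[r]$ with $X$ central in $\g$ and $r\geqslant0$ acts on $V$ as zero. In
view of \eqref{zero}, it remains to prove that $Y[1]\,S=0$. Put $z=\ad\xi$.
By \eqref{comm},
\[
\big[L,X[r]\big]=\big((z-r)X\big)[r-1]+\tfrac12\,\delta_{r,1}\,\kappa(\xi,X).
\]
Using this with $r=1,0,-1$ in turn, we find
\[
b:=\big[L,Y[1]\big]=[\xi,Y][0]-Y[0]+\tfrac12\,\kappa(\xi,Y),\qquad
\big[L,[L,b]\big]=\big((z^3-z)Y\big)[-2].
\]
Consider the vectors $v_j=\EE\,(L^j\,b\,L^{m-1-j}\,1)$ for $j=0,\dots,m-1$. Their
sum is $\EE\big(\big[L^m,Y[1]\big]\,1\big)=-Y[1]\,S$. Their second differences
\[
v_{j+2}-2v_{j+1}+v_j=\EE\Big(L^j\,\big((z^3-z)Y\big)[-2]\,L^{m-3-j}\,1\Big)
\]
vanish by \eqref{cubic}, because the $m-3$ factors $L$ have total degree at most
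$m-3$ in $\xi$. Thus the $v_j$ form an arithmetic progression. Since
$b\,1=\frac12\kappa(\xi,Y)\,1$, we obtain
\[
-Y[1]\,S=\frac m2\,(v_0+v_{m-1})
=\frac m2\,\EE\Big(\big([\xi,Y][0]-Y[0]+\kappa(\xi,Y)\big)L^{m-1}\,1\Big).
\]
This is zero by \eqref{zero} and \eqref{cas}.
\end{proof}

For a partition $\la=(\la_1,\dots,\la_\ell)$ of $m$ with $\ell=\ell(\la)$
nonzero parts, let $c_\la$ count the permutations in $\Sym_m$ whose cycle
lengths are $\la_1,\dots,\la_\ell$.

\begin{lem}\label{lem:cyc}
We have\quad
$\displaystyle L^m\,1=\sum_{\la\,\vdash m}c_\la\,\xi[-\la_1]\cdots\xi[-\la_\ell]\,1$.
\end{lem}

\begin{proof}
The operators $\xi[-r]$ with $r\geqslant1$ commute with each other. So the right
hand side is a sum over $\Sym_m$, in which each cycle of length $r$ contributes
a factor $\xi[-r]$. A permutation in $\Sym_{m+1}$ arises uniquely from one in
$\Sym_m$, either by adding $m+1$ as a fixed point, or by inserting it into a
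cycle of some length $r$ at one of $r$ places. These two operations match the
multiplication by $\xi[-1]$ and the rule $\big[T,\xi[-r]\big]=r\,\xi[-r-1]$. The
lemma follows by induction.
\end{proof}

The graded space of $V$ for the Poincar\'e--Birkhoff--Witt filtration is the
$\g[t]$-module $\Sr\big(\g[t,t^{-1}]/\g[t]\big)$. For $H\in\Sr(\g)$, write
$H[-1]$ for its image there under $X\mapsto X[-1]$. We need the following result
of commutative invariant theory, due to Ra\"is--Tauvel \cite{rt:ip} and
Beilinson--Drinfeld \cite{bd:qh}; see \cite[Theorem~3.4.2]{f:lc}.
{\em If $H_1,\dots,H_n$ are algebraically independent homogeneous generators of
$\Sr(\g)^\g$, then the elements $T^rH_l[-1]$ with $r\geqslant0$ freely generate
the algebra of $\g[t]$-invariants in $\Sr\big(\g[t,t^{-1}]/\g[t]\big)$.}
It is usually stated for simple $\g$. The reductive case follows, since the
claim is clear for abelian $\g$ and passes to direct sums.

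\begin{lem}\label{lem:compl}
Segal--Sugawara vectors $S_1,\dots,S_n$ whose symbols are nonzero multiples of
$H_1[-1],\dots,H_n[-1]$ form a complete set.
\end{lem}

\begin{proof}
The symbols of the $T^rS_l$ are nonzero multiples of the $T^rH_l[-1]$, so the
$T^rS_l$ are algebraically independent. The symbol of any $S\in\z(\wh\g)$ is
$\g[t]$-invariant. Hence the degree of $S$ can be lowered by subtracting a
polynomial in the $T^rS_l$, and we conclude by induction.
\end{proof}

\subsection{Generators of $\z(\wh\gl_N)$}

Each classical Lie algebra $\g\subset\gl_N$ will come with spanning elements
$F_{ij}$, $1\leqslant i,j\leqslant N$. For $\g=\gl_N$ these are the matrix units
$F_{ij}=E_{ij}$. Following \cite{m:ss}, define the symmetrized minors and
permanents
\begin{align*}
D(\la)&=\frac1{\ell!}\sum_{i_1,\dots,i_\ell=1}^N\ \sum_{\si\in\Sym_\ell}\sgn\si\cdot
F_{i_{\si(1)}i_1}[-\la_1]\cdots F_{i_{\si(\ell)}i_\ell}[-\la_\ell],\\
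P(\la)&=\frac1{\ell!}\sum_{i_1,\dots,i_\ell=1}^N\ \sum_{\si\in\Sym_\ell}
F_{i_{\si(1)}i_1}[-\la_1]\cdots F_{i_{\si(\ell)}i_\ell}[-\la_\ell].
\end{align*}
For $\la=(1^m)$ their symbols are $\Delta_m[-1]$ and $\Phi_m[-1]$, where
$\Delta_m,\Phi_m\in\Sr(\g)$ are the coefficients of $q^m$ in $\det(1+qF)$ and
$\det(1-qF)^{-1}$ for the matrix $F=[F_{ij}]$.

\begin{thm}[{\cite[Theorem~2.1]{m:ss}}]\label{thm:a}
Let $\g=\gl_N$. The vectors
\[
\phi_m=\sum_{\la\,\vdash m}\binom N\ell^{-1}c_\la\,D(\la)\quad(1\leqslant m\leqslant N),
\qquad
\psi_m=\sum_{\la\,\vdash m}\binom{N+\ell-1}\ell^{-1}c_\la\,P(\la)\quad(m\geqslant1)
\]
lie in $\z(\wh\gl_N)$. Both $\phi_1,\dots,\phi_N$ and $\psi_1,\dots,\psi_N$ are
complete sets.
\end{thm}

\begin{proof}
Take $\nu=-1$ for $\phi_m$ and $\nu=1$ for $\psi_m$. Let $\Ac$ be the exterior
algebra if $\nu=-1$, and the polynomial algebra if $\nu=1$, on generators
$x_1,\dots,x_N,y_1,\dots,y_N$. Its even part $\Ac_0$ is commutative. We regard
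$x=(x_i)$ as a column and $y=(y_i)$ as a row, and put $s=yx\in\Ac_0$. Let
$\partial_i$ be the left derivative in $x_i$. Define a linear functional on $\Ac$
by letting $\langle y_{j_1}\cdots y_{j_k}x_{i_1}\cdots x_{i_\ell}\rangle$ be the
constant term of $\partial_{j_1}\cdots\partial_{j_k}(x_{i_1}\cdots x_{i_\ell})$.
It vanishes unless $k=\ell$, and the definition gives
\begin{equation}\label{wick}
\langle y_j\,a\rangle=\langle\partial_j\,a\rangle,\qquad
\langle y_{j_1}x_{i_1}\cdots y_{j_\ell}x_{i_\ell}\rangle
=\sum_{\si\in\Sym_\ell}\nu^{\si}\,
\delta_{i_1j_{\si(1)}}\cdots\delta_{i_\ell j_{\si(\ell)}},
\end{equation}
where $a\in\Ac$, and $\nu^\si$ means $\sgn\si$ for $\nu=-1$ and $1$ for $\nu=1$.
By the second formula, the functional is invariant under the substitutions
$x\mapsto gx$, $y\mapsto yg^{-1}$ with $g\in\mathrm{GL}_N$. By the first formula
and Euler's identity, if $a$ is homogeneous of degree $\ell$ in $x$, then
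\begin{equation}\label{euler}
\langle s\,a\rangle=\sum_i\big\langle\partial_i(x_ia)\big\rangle
=(N+\ell\nu)\,\langle a\rangle.
\end{equation}

Now set $M=N$, and for a homogeneous polynomial $p$ on $\g$ of degree
$\ell\leqslant m$ define
\begin{equation}\label{defe}
\EE\,p=\frac{\langle p(\Xi)\rangle}{M(M+\nu)\cdots(M+(\ell-1)\nu)},
\qquad \Xi=\sum_{i,j=1}^N y_jx_i\,F_{ij}\in\Ac_0\otimes\g.
\end{equation}
The denominator is $\ell!\binom M\ell$ for $\nu=-1$ and
$\ell!\binom{M+\ell-1}\ell$ for $\nu=1$. It is nonzero for the values of $m$
under consideration. By \eqref{wick}, the element
$\langle\Xi[-\la_1]\cdots\Xi[-\la_\ell]\rangle$ equals $\ell!\,D(\la)$ or
$\ell!\,P(\la)$, respectively. So by Lemma~\ref{lem:cyc},
\begin{equation}\label{mom}
\EE\,(L^m\,1)=\sum_{\la\,\vdash m}\binom M\ell^{-1}c_\la\,D(\la)
\qquad\text{or}\qquad
\sum_{\la\,\vdash m}\binom{M+\ell-1}\ell^{-1}c_\la\,P(\la).
\end{equation}
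These are $\phi_m$ and $\psi_m$.

We check the hypotheses of Proposition~\ref{prop:av}. As a matrix,
$\Xi=\nu\,xy$. The above substitutions send it to $g\,\Xi\,g^{-1}$, so $\EE$ is
invariant. By \eqref{defe}, condition \eqref{cubic} will follow if some
$\Omega\in\Ac_0$ satisfies
\begin{align}
(\ad\Xi)^3&=\Omega\,\ad\Xi,\label{adcube}\\
\langle\Omega\,p(\Xi)\rangle&=(M+\ell\nu)\big(M+(\ell+1)\nu\big)\,\langle p(\Xi)\rangle
\label{eigen}
\end{align}
for all homogeneous $p$, where $\ell=\deg p$. For $Z\in\Ac_0\otimes\g$ we have
\begin{equation}\label{rank}
\Xi\,Z\,\Xi=\nu\,(yZx)\,\Xi,
\end{equation}
and $yZx=\tr(Z\,\Xi)$. Taking $Z=\Xi$ gives $\Xi^3=\Omega\,\Xi$ with
$\Omega=\nu\,y\,\Xi\,x$. Taking $Z=[\Xi,Y]$, for which $\tr(Z\,\Xi)=0$, gives
$\Xi\,[\Xi,Y]\,\Xi=0$. Hence
\[
(\ad\Xi)^3\,Y=[\Xi^3,Y]-3\,\Xi\,[\Xi,Y]\,\Xi=\Omega\,[\Xi,Y],
\]
which is \eqref{adcube}. Here $\Omega=s^2$, so \eqref{eigen} results from two
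applications of \eqref{euler}.

Finally, the symbols of $\phi_m$ and $\psi_m$ come from $\la=(1^m)$ and are
nonzero multiples of $\Delta_m[-1]$ and $\Phi_m[-1]$. Each of the families
$\Delta_1,\dots,\Delta_N$ and $\Phi_1,\dots,\Phi_N$ freely generates
$\Sr(\gl_N)^{\gl_N}$, so Lemma~\ref{lem:compl} applies.
\end{proof}

\subsection{Generators of $\z(\wh\g)$ for types $B$, $C$ and $D$}

Let $\g=\oa_N$ with $N=2n$ or $2n+1$, or $\g=\spa_N$ with $N=2n$, where
$n\geqslant1$. Write $i'=N+1-i$. Put $\ve_i=-1$ if $\g=\spa_{2n}$ and $i>n$, and
$\ve_i=1$ in all other cases. The rule $E_{ij}^{\,\tra}=\ve_i\ve_jE_{j'i'}$
defines a trace-preserving anti-involution of the matrix algebra, and
$\g=\{Z\mid Z^\tra=-Z\}$. We define $D(\la)$ and $P(\la)$ as before, using
\[
F_{ij}=E_{ij}-\ve_i\ve_jE_{j'i'}.
\]
For $\g=\oa_{2n}$ we also need the Pfaffian
\[
\Pf F[-1]=\frac1{2^nn!}\sum_{\si\in\Sym_{2n}}\sgn\si\cdot
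F_{\si(1)\,\si(2)'}[-1]\cdots F_{\si(2n-1)\,\si(2n)'}[-1].
\]

\begin{thm}[{\cite[Theorem~2.3]{m:ss}}]\label{thm:bcd}
The vectors
\begin{align*}
\phi_m&=\sum_{\la\,\vdash m,\ \ell\ \mathrm{even}}\binom{2n+1}\ell^{-1}c_\la\,D(\la)
&&\text{for}\quad\g=\spa_{2n},\quad1\leqslant m\leqslant2n+1,\\
\phi_m&=\sum_{\la\,\vdash m,\ \ell\ \mathrm{even}}\binom{N+\ell-2}\ell^{-1}c_\la\,P(\la)
&&\text{for}\quad\g=\oa_N,\quad m\geqslant1,
\end{align*}
lie in $\z(\wh\g)$, and so does $\Pf F[-1]$ for $\g=\oa_{2n}$. A complete set is
given by $\phi_2,\phi_4,\dots,\phi_{2n}$ for $\spa_{2n}$ and $\oa_{2n+1}$, and by
$\phi_2,\phi_4,\dots,\phi_{2n-2},\Pf F[-1]$ for $\oa_{2n}$.
\end{thm}

The symplectic range of $m$ is the one used in \cite{m:ss}. Beyond it, some of
the inverse binomial coefficients are undefined.

\begin{proof}
Take $\nu=1$ for $\oa_N$ and $\nu=-1$ for $\spa_N$, so that $\ve_{i'}=\nu\ve_i$.
Define $\Xi$ and $\EE$ by \eqref{defe}, now with
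\[
M=N-\nu.
\]
The denominators are again nonzero, and \eqref{mom} holds for the same reason as
before. Substitute $F_{ij}=-\ve_i\ve_jF_{j'i'}$ in every factor of $D(\la)$ or
$P(\la)$, rename the indices and replace $\si$ by $\si^{-1}$. This returns the
same element multiplied by $(-1)^\ell$. Hence the terms with odd $\ell$ vanish
and $\EE\,(L^m\,1)=\phi_m$.

As a matrix, $\Xi=\nu\big(xy-(xy)^\tra\big)$. If $g^\tra=g^{-1}$, then the
substitution $x\mapsto gx$, $y\mapsto yg^{-1}$ sends $\Xi$ to $g\,\Xi\,g^{-1}$,
so $\EE$ is invariant. It remains to verify \eqref{adcube} and \eqref{eigen}.

Introduce the row $\bar x$ and the column $\bar y$ with entries
$\bar x_i=\ve_{i'}x_{i'}$ and $\bar y_i=\ve_iy_{i'}$. Comparing matrix entries,
we get
\[
(xy)^\tra=\bar y\bar x,\qquad(x\bar x)^\tra=x\bar x,\qquad
(\bar yy)^\tra=\bar yy,\qquad\text{and also}\qquad\bar x\bar y=s.
\]
Let $Z\in\Ac_0\otimes\g$. Then $\tr(ZW^\tra)=-\tr(ZW)$ for all matrices $W$ over
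$\Ac_0$. Also, $uZv=\nu\tr(Zvu)$ for a row $u$ and a column $v$ whose entries are
linear in the generators of $\Ac$. Therefore
\[
\bar xZx=yZ\bar y=0,\qquad\bar xZ\bar y=-yZx,\qquad yZx=\tfrac12\tr(Z\,\Xi).
\]
It follows that
\[
\Xi\,Z\,\Xi=(xy-\bar y\bar x)\,Z\,(xy-\bar y\bar x)=(yZx)\,(xy-\bar y\bar x),
\]
so \eqref{rank} remains true. Taking $Z=\Xi$ and $Z=[\Xi,Y]$ as in type $A$, we
obtain \eqref{adcube} with
\[
\Omega=\nu\,y\,\Xi\,x=s^2-(y\bar y)(\bar xx).
\]

To prove \eqref{eigen}, consider the even derivation
$d=\sum_i\bar y_i\,\partial_i$ of $\Ac$. It sends $x$ to $\bar y$ and $\bar x$ to
$y$, and kills $y$ and $\bar y$. Thus $d\,\Xi=0$ and $d(\bar xx)=2s$. The first
formula in \eqref{wick} gives $\langle(y\bar y)\,a\rangle=\nu\langle d\,a\rangle$
for all $a\in\Ac$. Hence
$\langle(y\bar y)(\bar xx)\,p(\Xi)\rangle=2\nu\,\langle s\,p(\Xi)\rangle$.
For homogeneous $p$ of degree $\ell$, relation \eqref{euler} now yields
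\[
\langle\Omega\,p(\Xi)\rangle
=\big(N+(\ell+1)\nu-2\nu\big)(N+\ell\nu)\,\langle p(\Xi)\rangle,
\]
which is \eqref{eigen} for $M=N-\nu$. So $\phi_m\in\z(\wh\g)$ by
Proposition~\ref{prop:av}.

For the Pfaffian we make a different choice of $\Xi$ and $\EE$. Let
$x_1,\dots,x_{2n}$ anticommute, put $\bar x_i=x_{i'}$ and
\[
\Xi=\frac12\sum_{i,j=1}^{2n}x_ix_j\,F_{ij'}=x\bar x,
\]
and let $\EE\,p$ be the coefficient of $x_1\cdots x_{2n}$ in $p(\Xi)$. For
$g\in\mathrm{SO}_{2n}$, the substitution $x\mapsto gx$ conjugates $\Xi$ by $g$ and
preserves this coefficient, so $\EE$ is invariant. Since $\bar xx=0$, we have
$\Xi^2=0$ and hence $(\ad\Xi)^3=0$. Moreover, $\EE$ kills all polynomials of
degree less than $n$. Thus both sides of \eqref{cubic} vanish for $m=n$, and
Proposition~\ref{prop:av} shows that
$\EE\,(L^n\,1)=\EE\,(\xi[-1]^n\,1)=n!\,\Pf F[-1]$ lies in $\z(\wh\oa_{2n})$.

Finally, the symbol of $\phi_{2k}$ is a nonzero multiple of $\Delta_{2k}[-1]$ in
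the symplectic case and of $\Phi_{2k}[-1]$ in the orthogonal case. It is
classical that $\Sr(\g)^\g$ is freely generated by $\Delta_2,\dots,\Delta_{2n}$
for $\spa_{2n}$ and $\oa_{2n+1}$, and by $\Delta_2,\dots,\Delta_{2n-2},\Pf F$ for
$\oa_{2n}$. The $\Delta_{2k}$ may be replaced by the $\Phi_{2k}$, because
$\Phi_{2k}+\Delta_{2k}$ is a polynomial in $\Delta_2,\dots,\Delta_{2k-2}$.
Lemma~\ref{lem:compl} completes the proof.
\end{proof}

\begin{remark}
Condition \eqref{cubic} only relates degrees of equal parity, so it holds
separately for the even and odd parts of $\EE$. In type $A$ we may therefore
keep only the terms with $\ell\equiv m\pmod2$, which recovers
\cite[Corollary~2.2]{m:ss}. In the notation of \cite{y:sf}, the condition reads
$\mathsf m(H_\ell)=H_{\ell-2}$ for the symmetric tensors
$H_\ell=\EE\,(\xi^{\otimes\ell})$, and the scalars in \eqref{eigen} agree with
those computed there.
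\end{remark}

\begin{remark}
Let $\mu$ be a minuscule coweight of a simple Lie algebra $\g$, so that
$(\ad\mu)^3=\ad\mu$. Averaging over the orbit of $\mu$ under a maximal compact
subgroup of the adjoint group satisfies the hypotheses of
Proposition~\ref{prop:av} for every $m$. This also produces Segal--Sugawara
vectors in types $E_6$ and $E_7$, although we do not claim that they contain a
complete set. By Lemma~\ref{lem:cyc}, the series being averaged is
\[
\sum_{m\geqslant0}\frac{u^m}{m!}\,L^m\,1
=\exp\Big(\sum_{r\geqslant1}\frac{u^r}r\,\xi[-r]\Big)\,1.
\]
Formally, this is the loop $\big(t/(t-u)\big)^\xi$ applied to the vacuum, that
is, a pair of opposite Hecke modifications at the points $0$ and $u$. The idea
of integrating over Hecke modifications at the critical level comes from
\cite{bd:qh} and \cite{efk:ho}. It suggested the proof given here, which uses no
results about Hecke operators.
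\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{bd:qh}
A. Beilinson and V. Drinfeld,
{\it Quantization of Hitchin's integrable system and Hecke eigensheaves},
preprint.

\bibitem{cm:ho}
A. V. Chervov and A. I. Molev,
{\it On higher order Sugawara operators},
Int. Math. Res. Not. (2009), 1612--1635.

\bibitem{ct:qs}
A. Chervov and D. Talalaev,
{\it Quantum spectral curves, quantum integrable systems and the geometric
Langlands correspondence}, arXiv:hep-th/0604128.

\bibitem{efk:ho}
P. Etingof, E. Frenkel and D. Kazhdan,
{\it Hecke operators and analytic Langlands correspondence for curves over local
fields}, arXiv:2103.01509.

\bibitem{ff:ak}
B. Feigin and E. Frenkel,
{\it Affine Kac--Moody algebras at the critical level and Gelfand--Dikii
algebras}, Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

\bibitem{f:lc}
E. Frenkel,
{\it Langlands correspondence for loop groups},
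Cambridge University Press, 2007.

\bibitem{i:tp}
M. Itoh,
{\it Two permanents in the universal enveloping algebras of the symplectic Lie
algebras}, Internat. J. Math. {\bf 20} (2009), 339--368.

\bibitem{iu:ce}
M. Itoh and T. Umeda,
{\it On central elements in the universal enveloping algebras of the orthogonal
Lie algebras}, Compositio Math. {\bf 127} (2001), 333--359.

\bibitem{lmz:sp}
M. Liu, A. Molev and J. Zhang,
{\it Super Pfaffian-type central elements and Sugawara operators},
arXiv:2612.12328.

\bibitem{m:ff}
A. I. Molev,
{\it Feigin--Frenkel center in types $B$, $C$ and $D$},
Invent. Math. {\bf 191} (2013), 1--34.

\bibitem{m:so}
A. Molev,
{\it Sugawara operators for classical Lie algebras},
Mathematical Surveys and Monographs 229, AMS, 2018.

\bibitem{m:ss}
A. I. Molev,
{\it On Segal--Sugawara vectors and Casimir elements for classical Lie algebras},
arXiv:2008.05256.

\bibitem{mn:ss}
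A. Molev and M. Nurcombe,
{\it Segal--Sugawara vectors for orthosymplectic Lie superalgebras},
arXiv:2507.22738.

\bibitem{rt:ip}
M. Ra\"is and P. Tauvel,
{\it Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie},
J. Reine Angew. Math. {\bf 425} (1992), 123--140.

\bibitem{r:uh}
L. G. Rybnikov,
{\it Uniqueness of higher Gaudin Hamiltonians},
Rep. Math. Phys. {\bf 61} (2008), 247--252.

\bibitem{y:sf}
O. Yakimova,
{\it Symmetrisation and the Feigin--Frenkel centre},
Compositio Math. {\bf 158} (2022), 585--622; arXiv:1910.10204.

\end{thebibliography}

\end{document}
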